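# A short proof of the Shangguan–Yang coset-weight bound, in its conjectured sharp form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shangguan and Yang bounded the coset-weight generating function of a binary linear code spanned by vectors of weight at most $w$. They proved one estimate for all $w$, and sharper estimates for $w=3$ and $w=4$ by case analysis. We prove all three by one short, self-contained argument with no cases. The argument gives the sharp bound for every $w$, which they conjectured.

## 1. Known results and what is new

Write $\operatorname{wt}(x)$ for the Hamming weight of a vector $x$, and $\operatorname{wt}(A)$ for the least weight of a vector in a coset $A$. The *coset-weight generating function* of a subspace $D\le\mathbb F_2^n$ is

$$
Q_D(\lambda)=\sum_{A\in\mathbb F_2^n/D}\lambda^{\operatorname{wt}(A)},\qquad 0\le\lambda\le1,
$$

with $0^0=1$. The number of cosets of weight at most $r$ is at most $\lambda^{-r}Q_D(\lambda)$ for $\lambda>0$.

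Friedman and Tillich [2] showed that bounds on this number yield rate-versus-distance bounds for the dual code $D^\perp$. Iceland and Samorodnitsky [4] obtained the first exponential saving over the Hamming ball when $D^\perp$ is an LDPC code. Shangguan and Yang improved their estimates with the following main theorem.

**Theorem A** ([7, Theorem 1.4]). *Let $D\le\mathbb F_2^n$ be spanned by vectors of weight at most $w$, and suppose that $\bigcup_{c\in D}\operatorname{supp}(c)=[n]$. Then, for $0\le\lambda\le1$,*

$$
Q_D(\lambda)\le\left(\frac{(1+\lambda)^w}{1+\lambda^w}\right)^{n/w}.
$$

*Moreover, $Q_D(\lambda)\le(1+3\lambda)^{n/3}$ if $w=3$, and $Q_D(\lambda)\le(1+4\lambda+6\lambda^2)^{n/4}$ if $w=4$.*

The only earlier proof I know is the one in [7]. It selects generators so that each covers some new coordinates, and bounds the growth of $Q$ at each step by the maximum of a two-parameter local factor. That factor is then estimated three times: for general $w$, in six cases for $w=3$, and in ten cases for $w=4$. The case analyses end in polynomial inequalities of degree up to 14.

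It turns out to be easier to prove a stronger statement. For $m\ge1$, let

$$
\Phi_m(\lambda)=\frac12\sum_{t=0}^m\binom mt\lambda^{\min\{t,\,m-t\}}.
$$

This is the coset-weight generating function of the repetition code of length $m$, whose cosets are the complementary pairs $\{x,x+\mathbf 1\}$.

**Theorem B.** *Under the hypotheses of Theorem A,*

$$
Q_D(\lambda)\le\Phi_w(\lambda)^{n/w}\qquad(0\le\lambda\le1).
$$

For $w\mid n$ this is Conjecture 5.1 of [7], which was left open there for all $w\ge4$.

**Theorem B implies Theorem A.** We have $\Phi_3(\lambda)=1+3\lambda$ and

$$
\Phi_4(\lambda)=1+4\lambda+3\lambda^2\le1+4\lambda+6\lambda^2 .
$$

For general $w$, a complementary pair with weights $t\le w-t$ satisfies $(1+\lambda^w)\lambda^t\le\lambda^t+\lambda^{w-t}$. Summing over all such pairs gives $(1+\lambda^w)\Phi_w(\lambda)\le(1+\lambda)^w$. ∎

**What is new, and what is borrowed.** The new results are Theorem B, the one-step inequality behind it (Lemma 2), and the resulting proof of Theorem A.

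Adding generators one at a time and pairing by translation are ideas from [7], as is the elementary inequality just used. Measuring cosets by a Bernoulli distribution goes back to [4]. Lemma 1 is known in another setting: it follows from the result of Grudka et al. [3, Proposition 1] that every Santha–Vazirani source [6] is a mixture of permuted Bernoulli distributions. We prove it directly, so Section 2 uses no outside result.

## 2. Proof of Theorem B

At $\lambda=0$ both sides equal $1$, so fix $0<\lambda\le1$. For a function $f$ and a set $T$, write $f(T)=\sum_{x\in T}f(x)$.

Let $\mu_m(x)=\lambda^{\operatorname{wt}(x)}/(1+\lambda)^m$ be the Bernoulli probability measure on $\{0,1\}^m$. For $m\ge1$, let $\theta_m$ be the largest measure of a set containing half of the points:

$$
\theta_m=\max_{|S|=2^{m-1}}\mu_m(S)=\frac{\Phi_m(\lambda)}{(1+\lambda)^m}.
$$

To see the second equality, choose a point of least weight from each complementary pair. The chosen points have weight at most $m/2$ and the others have weight at least $m/2$, so this choice attains the maximum. Replacing $S$ by $S\times\{0,1\}$ shows that $\theta_m\le\theta_{m+1}\le1$.

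**Lemma 1.** *Let $f:\{0,1\}^m\to(0,\infty)$ satisfy $f(x)\ge\lambda f(y)$ whenever $x$ and $y$ differ in one coordinate. Then for every $T\subseteq\{0,1\}^m$ there is a set $S\subseteq\{0,1\}^m$ with $|S|=|T|$ and*

$$
\frac{f(T)}{f(\{0,1\}^m)}\le\mu_m(S).
$$

*In particular, if $|T|=2^{m-1}$, this ratio is at most $\theta_m$.*

*Proof.* Use induction on $m$. For $m=0$, take $S=T$.

For $m\ge1$, split the cube into two faces according to the last coordinate. Let $a_0,a_1$ be the sums of $f$ over these faces, and let $T_0,T_1$ be the parts of $T$ in them. By induction there are sets $S_i\subseteq\{0,1\}^{m-1}$ with $|S_i|=|T_i|$ and $f(T_i)\le a_is_i$, where $s_i=\mu_{m-1}(S_i)$. Label the faces so that $s_0\ge s_1$.

Summing the hypothesis over the edges between the faces gives $a_1\ge\lambda a_0$. Hence

$$
\frac{f(T)}{a_0+a_1}\le\frac{a_0s_0+a_1s_1}{a_0+a_1}\le\frac{s_0+\lambda s_1}{1+\lambda},
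$$

where the second inequality rearranges to $(s_0-s_1)(a_1-\lambda a_0)\ge0$. The right side is $\mu_m(S)$ for $S=(S_0\times\{0\})\cup(S_1\times\{1\})$. ∎

**Lemma 2.** *Let $E\le\mathbb F_2^n$, let $b\in\mathbb F_2^n\setminus E$ have weight $m$, and put $E'=E+\langle b\rangle$. Then*

$$
Q_{E'}(\lambda)\le\theta_m\,Q_E(\lambda).
$$

*Proof.* Let $f(x)=\lambda^{\operatorname{wt}(x+E)}$ for $x\in\mathbb F_2^n$. From each pair $\{x,x+b\}$ choose one point at which $f$ is largest, and let $T$ be the set of chosen points. Since $E'=E\cup(b+E)$, we have $\lambda^{\operatorname{wt}(x+E')}=\max\{f(x),f(x+b)\}$. Each coset of $E$ has $|E|$ points and each coset of $E'$ has $2|E|$ points. Summing over $x$ therefore gives

$$
Q_E(\lambda)=\frac{f(\mathbb F_2^n)}{|E|},\qquad Q_{E'}(\lambda)=\frac{2f(T)}{2|E|}.
$$

So we must show that $f(T)\le\theta_m f(\mathbb F_2^n)$.

Partition $\mathbb F_2^n$ into $m$-dimensional subcubes $K$ by fixing the coordinates outside $\operatorname{supp}(b)$. Each $K$ is a union of pairs $\{x,x+b\}$, so $T$ contains exactly half of $K$. Changing one coordinate of $x$ changes $\operatorname{wt}(x+E)$ by at most $1$, so $f$ satisfies the hypothesis of Lemma 1 on $K$. Thus $f(T\cap K)\le\theta_m f(K)$. Now sum over $K$. ∎

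*Proof of Theorem B.* Choose a basis $b_1,\dots,b_k$ of $D$ consisting of vectors of weight at most $w$. Their supports cover $[n]$, so $k\ge n/w$. Start from $Q_{\{0\}}(\lambda)=(1+\lambda)^n$ and apply Lemma 2 once for each basis vector:

$$
Q_D(\lambda)\le(1+\lambda)^n\prod_{i=1}^k\theta_{\operatorname{wt}(b_i)}
\le(1+\lambda)^n\theta_w^{\,k}
\le(1+\lambda)^n\theta_w^{\,n/w}
=\Phi_w(\lambda)^{n/w}.\tag{1}
$$

This proves Theorem B, and with it all of Theorem A. ∎

## 3. Remarks

Nothing in this section is needed for the proof.

**Why the cases disappear.** The proof in [7] bounds each pair of cosets by the worst possible pair. Its estimate depends on the difference between the two coset weights and on how many coordinates of the generator are new. These are the two parameters of its case analysis.

Lemma 2 treats all pairs in a subcube together. The resulting factor depends only on the weight of the generator, however it overlaps the earlier ones. We can therefore use any low-weight basis in any order, within a fixed ambient space. The monotonicity and direct-sum lemmas of [7] are not needed either.

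**Equality.** For $0<\lambda\le1$, equality holds in Theorem B exactly when $D$ is spanned by the indicator vectors of a partition of $[n]$ into $w$-sets. Indeed, $0<\theta_w<1$, so equality in (1) forces $k=n/w$. Then the $k$ supports cover $[n]$ and have size at most $w$, so they form such a partition. Conversely, for such a code the coset weight is additive over the blocks, and $Q_D=\Phi_w^{n/w}$.

**The first bound of Theorem A alone.** This weaker bound needs neither lemma. Keep the basis above, and choose a least-weight vector $x_A$ in each coset $A$. Every vector can be written uniquely as $x_A+\sum_{i\in I}b_i$ with $I\subseteq[k]$, and it then has weight at most $\operatorname{wt}(A)+w|I|$. Therefore

$$
(1+\lambda)^n\ge\sum_{A,I}\lambda^{\operatorname{wt}(A)+w|I|}
=Q_D(\lambda)(1+\lambda^w)^k\ge Q_D(\lambda)(1+\lambda^w)^{n/w}.
$$

Kudekar and Urbanke [5] use a related count of low-weight sums of generators in rate-distortion theory.

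**Rate bounds.** The rate bounds of [7] are deduced from Theorem A and the Friedman–Tillich theorem. Theorem B can be substituted into that deduction without other changes. For recent progress on rate bounds by different methods, see Alrabiah and Guruswami [1].
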